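\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Adversarial Bandit Submodular Minimization\\ Has Dimension Exponent $7/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the minimax regret of submodular minimization with bandit feedback against an adaptive adversary. For $d$ elements and $n$ rounds, it is $\min\{n,(dn)^{2/3},d^{7/6}\sqrt n\}$. The long-horizon exponent of $d$ was previously known to lie between $1$ and $3/2$. The lower bound rests on the Bayesian Cram\'er-Rao inequality for log-concave priors of Aras et al.\ (2019), applied in the manner of Lee and Courtade (2020). The upper bound also reduces the cost of minimizing a fixed submodular function from noisy values, from $d^3/\epsilon^2$ to $d^{7/3}/\epsilon^2$ queries up to logarithms.
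\end{abstract}

\section{Introduction and Main Results}

A function $f$ on the subsets of $[d]=\{1,\dots,d\}$ is \emph{submodular} if
$$
f(A\cup B)+f(A\cap B)\le f(A)+f(B),\qquad A,B\subseteq[d].
$$
Cut capacities, matroid ranks and joint entropies are familiar examples. Such functions can be minimized from polynomially many exact values. The bandit version of the problem, introduced by Hazan and Kale \cite{hk}, asks what remains possible when the function changes after every evaluation.

In each round $t=1,\dots,n$, an adversary selects a submodular $f_t:2^{[d]}\to[0,1]$. Simultaneously, a learner selects $S_t\subseteq[d]$. The learner then observes only its loss $f_t(S_t)$. Both players may randomize, and the adversary may use $S_1,\dots,S_{t-1}$ in choosing $f_t$. Performance is measured as follows.

\begin{definition}
The minimax (pseudo-)regret of bandit submodular minimization is
$$
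R^*(d,n):=\inf_{\text{learner}}\ \sup_{\text{adversary}}\ \max_{\Theta\subseteq[d]}\ \E\sum_{t=1}^n\big(f_t(S_t)-f_t(\Theta)\big).
$$
\end{definition}

Throughout, $d$ exceeds a universal constant and $n\ge2$. We write $A\lesssim B$ if $A\le CB$, and $A\lessapprox B$ if $A\le C(\log n)^CB$, for a universal constant $C$. We begin with the lower bound.

\begin{theorem}\label{thm:lower}
The minimax regret satisfies
\begin{equation}\label{eq:lower}
R^*(d,n)\gtrsim\min\left\{n,\ (dn)^{2/3},\ \frac{d^{7/6}\sqrt n}{(\log d)^{1/6}}\right\}.
\end{equation}
\end{theorem}

\begin{remark}
Modular losses form a linear bandit with $2^d$ actions, whose regret is at most of order $d\sqrt n$. Thus submodular losses are harder than modular ones by a power of $d$.
\end{remark}

Each of the three terms in \eqref{eq:lower} is attained, up to logarithms.

\begin{theorem}\label{thm:upper}
The minimax regret satisfies
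\begin{equation}\label{eq:upper}
R^*(d,n)\lessapprox\min\left\{n,\ (dn)^{2/3},\ d^{7/6}\sqrt n\right\}.
\end{equation}
The same bound holds if the learner sees only a $[0,1]$-valued random variable with conditional mean $f_t(S_t)$.
\end{theorem}

The regret therefore has three regimes, with transitions near $n=d^2$ and $n=d^3$. If all the $f_t$ are equal and the learner reports the set played in a uniformly random round, Theorem \ref{thm:upper} becomes a statement about optimization.

\begin{corollary}\label{cor:noisy}
Let $f:2^{[d]}\to[0,1]$ be submodular. From $n$ conditionally unbiased $[0,1]$-valued evaluations of $f$, one can find a set $\hat S$ with
$$
\E f(\hat S)-\min f\lessapprox\min\left\{(d^2/n)^{1/3},\ d^{7/6}/\sqrt n\right\}.
$$
\end{corollary}

\subsection{Related Work}

Hazan and Kale \cite{hk} gave an algorithm with regret $O(dn^{2/3})$. Rates of order $\sqrt n$ come from bandit convex optimization, applied to the Lov\'asz extension; see \cite{fokkema}. In the adversarial convex problem, the exponent of $d$ was lowered to $9.5$ by Bubeck, Eldan and Lee \cite{bel}, to $2.5$ by Lattimore \cite{lat}, and recently to $1.5$ by Bakhtiari, Jamieson, Lattimore and Ratliff \cite{bjlr}. Theorem \ref{thm:upper} improves the rates $dn^{2/3}$ and $d^{3/2}\sqrt n$ by a factor $d^{1/3}$ each. Convexity alone cannot give this, since Rajaraman and Han \cite{rh} prove a lower bound of order $d^{4/3}\sqrt n$ for convex losses on a ball. Their proof also uses Fisher information, with a different construction.

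For a fixed submodular function observed in noise, Ito \cite{ito} obtained error $O(d^{3/2}/\sqrt n)$ and a lower bound $\Omega(d/\sqrt n)$. The latter implies regret $\Omega(d\sqrt n)$, which to our knowledge is the best earlier lower bound on $R^*(d,n)$. Corollary \ref{cor:noisy} improves the former.

Our lower bound follows the method that Lee and Courtade \cite{lc} used for generalized linear models. They place a log-concave prior on a box, bound the Fisher information through the design matrix, and convert that bound into residual entropy by the inequality of Aras, Lee, Pananjady and Courtade \cite{alpc}. Here the learner chooses the design, and we arrange that its Fisher information is proportional to a loss the learner pays. A link of this kind between regret and information appears in Shamir \cite{shamir}. Concealing a set inside a function that agrees with a symmetric one on typical queries goes back to \cite{fmv,sf}.

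The upper bound uses the information ratio of Russo and Van Roy \cite{rvr}, with minimax duality as in \cite{bdkp} and a general convex potential as in \cite{ls}. Gaussian exploration shaped by the posterior is in the spirit of \cite{bel}, and the removal of outliers is due to Dunagan and Vempala \cite{dv}. For general convex losses, the standard information-theoretic analysis cannot go below $d^{3/2}\sqrt n$ \cite{bls}. We get past this by splitting the loss into minors and adding terms to the entropy potential.

\subsection{Organization}
Section \ref{sec:prelim} collects known facts. Theorems \ref{thm:lower} and \ref{thm:upper} are proved in Sections \ref{sec:lower} and \ref{sec:upper}, which are independent of each other. Section \ref{sec:remarks} discusses the scope of the results.

\section{Derivation of the Regret Bounds}

We write $|\cdot|$ for the Euclidean norm of a vector or the size of a set, $\one_S$ for the indicator vector of $S$, and $y_W$ for the restriction of $y$ to the coordinates in $W$. The set $\{i:y_i>u\}$ is abbreviated $\{y>u\}$. The comparator is $\Theta$, and $\theta:=\one_\Theta$.

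\subsection{Preliminaries}\label{sec:prelim}

Let $\mathcal I_X(\zeta)$ denote the Fisher information matrix of an observation $X$ with density $q(\cdot;\zeta)$, $\zeta\in\R^d$.

\begin{lemma}[{\cite[Theorem 2]{alpc}}]\label{lem:alpc}
Let $\zeta$ have a log-concave density on $\R^d$, and suppose $\int\nabla_\zeta q(x;\zeta)\,dx=0$ for all $\zeta$, where $dx$ is the dominating measure. Then
$$
I(\zeta;X)\le d\,\phi\left(\frac{\tr\Cov(\zeta)\cdot\tr\E\,\mathcal I_X(\zeta)}{d^2}\right),
$$
where $\phi(y)=\sqrt y$ for $y\le1$ and $\phi(y)=1+\frac12\log y$ for $y\ge1$.
\end{lemma}

No Fisher information of the prior appears, so the prior may be cut off sharply at the boundary of a box. As in \cite{lc}, we combine the lemma with the Gaussian maximum-entropy bound: every estimator $\hat\zeta(X)$ satisfies
\begin{equation}\label{eq:entropy}
\E|\zeta-\hat\zeta|^2\ge\frac d{2\pi e}\exp\left(\tfrac2d\big(h(\zeta)-I(\zeta;X)\big)\right),
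\end{equation}
where $h$ is differential entropy. Also, if the density of $\zeta$ is $e^{-|y|^2/2}$ times a log-concave function, then
\begin{equation}\label{eq:bl}
\Cov(\zeta)\preceq I,\qquad \E e^{\ip v{\zeta-\E\zeta}}\le e^{|v|^2/2}.
\end{equation}
The first statement is the Brascamp--Lieb inequality \cite{bl}. The second follows by applying it to all exponential tilts.

Now let $f$ be a set function on $W$ with $f(\emptyset)=0$. Its \emph{Lov\'asz extension} to $\R^W$ is
$$
g(y)=\sum_k y_{i_k}\big(f(\{i_1,\dots,i_k\})-f(\{i_1,\dots,i_{k-1}\})\big),\qquad y_{i_1}\ge y_{i_2}\ge\cdots.
$$
It is linear in $f$ and satisfies $g(\one_A)=f(A)$, $g(y+c\one)=g(y)+cf(W)$, and
\begin{equation}\label{eq:layer}
g(y)-g(y')=\int_\R\big(f(\{y>u\})-f(\{y'>u\})\big)\,du.
\end{equation}
If $f$ is submodular, then $g$ is convex, $g(y\vee y')+g(y\wedge y')\le g(y)+g(y')$, and $\ip{\nabla g}{\one_A}\le f(A)$ for every $A$; see \cite{bach}.

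\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Fix an integer $w$ with $d^{2/3}(\log d)^{1/3}\le w\le d$. We will show that
\begin{equation}\label{eq:goal}
R^*(d,n)\gtrsim\alpha wn,\qquad\text{where }\ \alpha:=c\min\left\{\frac1d,\ \frac{d^{3/2}}{w^{3/2}\sqrt n}\right\}
\end{equation}
and $c>0$ is a small universal constant. The theorem follows on taking
$$
w=\min\left\{d,\ \left\lceil\max\{d^{2/3}(\log d)^{1/3},\ d^{5/3}n^{-1/3}\}\right\rceil\right\}.
$$
By ignoring at most half of the elements, we may assume that $w$ divides $d$. Put $c_0:=1/(4\pi e^4)$ and $a:=16w/(c_0d)$.

The adversary first draws $\zeta\in[0,1]^d$ with density proportional to $e^{-|\zeta|^2/2}$. Given $\zeta$, it draws independent $\theta_i\sim\mathrm{Bernoulli}(\zeta_i)$. It also draws independent variables $\xi_t$ with density $q(y)=4\cos^2(2\pi y)$ on $[-\frac14,\frac14]$. This density is log-concave and continuously differentiable on $\R$, with Fisher information $J=16\pi^2$.

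In round $t$, the adversary computes a vector $m_t\in[0,1]^d$, specified below, from the history $H_{t-1}$ of past sets and observations. It sorts the elements by $m_t$ and cuts the list into consecutive blocks $W$ of size $w$. Let $P_t$ be the orthogonal projection that subtracts from each coordinate the mean over its block. For each block, define
$$
r_W:=6\sqrt{w\log d}+w\max_{i,j\in W}(m_{t,i}-m_{t,j}),\qquad
\nu_W:=|(P_t\theta)_W|^2,\qquad
\psi_W(y):=\frac{(y-r_W)_+^2}{\nu_W},
$$
with $\psi_W:=0$ if $\nu_W=0$. Writing $v=P_t\one_S$, the loss is
\begin{equation}\label{eq:loss}
f_t(S):=\frac12+\xi_t+\alpha\Big(|v|^2-\sum_W\psi_W(\ip{v_W}{\theta_W})-a\ip v{\zeta-m_t}\Big).
\end{equation}
The first term in parentheses charges for splitting blocks. The second refunds most of that charge to sets aligned with $\Theta$, and the third makes $\Theta$ profitable.

\begin{lemma}\label{lem:valid}
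The function $f_t$ is submodular and takes values in $[0,1]$. Moreover,
$$
f_t(\Theta)\le\tfrac12+\xi_t+\alpha\big(14w-a\ip{P_t\theta}{\zeta-m_t}\big).
$$
\end{lemma}
\begin{proof}
Fix a block and let $\tilde\theta=(P_t\theta)_W$. With $y=(\one_S)_W$, the contribution of this block to the first two terms in parentheses is
$$
\sum_iy_i-\frac1w\Big(\sum_iy_i\Big)^2-\psi_W(\ip y{\tilde\theta}).
$$
As a function on $\R^W$, this has mixed partial derivatives $-2/w-\psi_W''\tilde\theta_i\tilde\theta_j$. Suppose a fraction $p\in(0,1)$ of $W$ lies in $\Theta$. Then $\nu_W=wp(1-p)$ and $\tilde\theta_i\tilde\theta_j\ge-p(1-p)$. Since $0\le\psi_W''\le2/\nu_W$, the mixed partials are nonpositive. This is also true if $p\in\{0,1\}$. The remaining terms of \eqref{eq:loss} are modular, so $f_t$ is submodular.

By Cauchy--Schwarz, $0\le\psi_W(\ip{v_W}{\theta_W})\le|v_W|^2\le w/4$. The expression in parentheses in \eqref{eq:loss} is therefore $O(d)$, and $f_t\in[0,1]$ if $c$ is small.

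At $S=\Theta$, block $W$ contributes $\nu_W-\psi_W(\nu_W)\le2r_W$. The ranges of $m_t$ over the blocks sum to at most $1$. Hence $\sum_Wr_W\le6d\sqrt{(\log d)/w}+w\le7w$.
\end{proof}

Fix a learner, and let $\PP$ be the law of $(\zeta,\theta,H_n)$. We compare it with the law $\QQ$ obtained when the same learner instead observes
\begin{equation}\label{eq:linear}
Y_t=\tfrac12+\xi_t+\alpha\big(|v_t|^2-a\ip{v_t}{\zeta-m_t}\big),\qquad v_t:=P_t\one_{S_t}.
\end{equation}
This is a linear model for $\zeta$ with adaptive design. Its posterior density is proportional to the prior times factors $q(\text{affine function of }\zeta)$, and it does not depend on the learner's policy. We define $m_t$ recursively as the mean of this posterior given $H_{t-1}$, with $m_t=0$ if the normalizing constant vanishes. The adversary applies the same formula to the history that it actually sees.

Under $\QQ$, the posterior satisfies \eqref{eq:bl}, and the $\theta_i$ remain independent $\mathrm{Bernoulli}(\zeta_i)$ given $(\zeta,H_n)$. As a result, the learner cannot detect the refund.

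\begin{lemma}\label{lem:tv}
Let $\varepsilon_t:=\alpha\sum_W\psi_W(\ip{v_{t,W}}{\theta_W})\in[0,\alpha d]$. Then $\QQ(\varepsilon_t\neq0)\le d^{-35}$ and $\|\PP-\QQ\|_{\rm TV}\lesssim d^{-4}$.
\end{lemma}
\begin{proof}
Work under $\QQ$, and condition on $H_{t-1}$ and $S_t$. The entries of $v_{t,W}$ lie in $[-1,1]$ and sum to zero, so $\ip{v_{t,W}}{m_{t,W}}$ is at most the second term of $r_W$. By \eqref{eq:bl} and Hoeffding's lemma, $\ip{v_{t,W}}{(\theta-m_t)_W}$ is centered and sub-Gaussian, with variance proxy $\frac54|v_{t,W}|^2\le w/2$. It exceeds $6\sqrt{w\log d}$ with probability at most $d^{-36}$. A union bound over blocks gives the first claim.

Given $(\zeta,\theta,H_{t-1},S_t)$, the two laws of $Y_t$ are translates of $q$ that differ by $\varepsilon_t$. Their Hellinger affinity is at least $1-\chi_t$, where $\chi_t:=J\varepsilon_t^2/8$. Since $n\alpha^2\le d$, we have $\E_\QQ\sum_t\chi_t\lesssim d^{-32}$.

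Let $\eta=d^{-8}$. Define a hybrid law $\PP'$ that uses the true observation in round $t$ if $\sum_{s\le t}\chi_s\le\eta$, and uses \eqref{eq:linear} otherwise. By backward induction, if an amount $b$ of the budget $\eta$ is unspent, the affinity between the continuations of $\PP'$ and $\QQ$ is at least $1-b$. The inductive step is $(1-\chi)(1-b+\chi)\ge1-b$ for $\chi\le b$. Hence $\|\PP'-\QQ\|_{\rm TV}\le\sqrt{2\eta}$. The laws $\PP$ and $\PP'$ agree on $\{\sum_t\chi_t\le\eta\}$. Therefore
$$
\|\PP-\QQ\|_{\rm TV}\le\QQ\Big(\sum_t\chi_t>\eta\Big)+2\sqrt{2\eta}\lesssim d^{-4}.
$$
\end{proof}

The regret $R:=\sum_t(f_t(S_t)-f_t(\Theta))$ is a function of $(\zeta,\theta,H_n)$, since the $\xi_t$ cancel, and $|R|\lesssim\alpha dn$. Because $m_t$ is the posterior mean under $\QQ$,
$$
\E_\QQ\ip{v_t}{\zeta-m_t}=0,\qquad
\E_\QQ\ip{P_t\theta}{\zeta-m_t}=\E_\QQ|P_t(\zeta-m_t)|^2.
$$
Set $U:=\sum_t\E_\QQ|v_t|^2$. For large $d$, Lemmas \ref{lem:valid} and \ref{lem:tv} give
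\begin{equation}\label{eq:regret}
\E_\PP R\ge\alpha\Big(U-15wn+a\sum_{t=1}^n\E_\QQ|P_t(\zeta-m_t)|^2\Big).
\end{equation}
We distinguish two cases, according to how much the learner explores.

\smallskip
\noindent{\bf Case 1:} $U\ge16wn$.

Here \eqref{eq:regret} gives $\E_\PP R\ge\alpha wn$ at once.

\smallskip
\noindent{\bf Case 2:} $U<16wn$.

The model \eqref{eq:linear} meets the regularity condition of Lemma \ref{lem:alpc}, as $q$ is continuously differentiable with compact support. Its score is $\alpha a\sum_tv_t(q'/q)(\xi_t)$, a sum of martingale differences. Thus, for small $c$,
$$
\tr\E\,\mathcal I_{H_n}(\zeta)=J\alpha^2a^2U\le16J\alpha^2a^2wn\le d.
$$
Since $\tr\Cov(\zeta)\le d$, Lemma \ref{lem:alpc} yields $I(\zeta;H_n)\le d$ under $\QQ$. The prior density is at most $e^{d/2}$, so $h(\zeta)\ge-d/2$. By \eqref{eq:entropy}, $\E_\QQ|\zeta-m_t|^2\ge2c_0d$ for every $t$.

The projection $I-P_t$ is determined by $H_{t-1}$ and has rank $d/w$. By \eqref{eq:bl}, it accounts for at most $d/w\le c_0d$ of this error. Hence $\E_\QQ|P_t(\zeta-m_t)|^2\ge c_0d$. As $ac_0d=16w$, \eqref{eq:regret} again gives $\E_\PP R\ge\alpha wn$.

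\smallskip
In both cases, some fixed value of $(\zeta,\Theta)$ gives expected regret at least $\alpha wn$. This proves \eqref{eq:goal} and Theorem \ref{thm:lower}.

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The bound $n$ is trivial, so assume $n\ge d^2$. Put $L:=\log n$. We call an event \emph{rare} if its probability is at most $n^{O(1)}e^{-L^2/2}$, and an error \emph{negligible} if it is $O(n^{-3})$. All random variables below have second moments bounded by $n^{O(1)}$. By Cauchy--Schwarz, rare events therefore contribute negligible errors.

\smallskip
\noindent{\bf Reduction to one round.}
The learner converts its observation into a bit $Y_t$ with conditional mean $(1+f_t(S_t))/3$, and keeps only this bit. There are finitely many deterministic policies based on bits. By the minimax theorem, it suffices to bound the Bayesian regret for each finitely supported prior on pairs (adversary, $\Theta$), using a randomized policy that may depend on the prior.

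Fix a round and condition on the past sets and bits. The pair $(\theta,f)$ has a known joint law, and the learner draws $S$ independently of it. Let $p$ be the law of $\theta$, and set
$$
x:=\E\theta,\quad z:=\theta-x,\quad \bar f:=\E f,\quad \tilde f:=f-\bar f,\quad
e_\theta(S):=\E[\tilde f(S)\mid\theta],\quad b(S):=\E[e_\theta(S)z].
$$
Bars and tildes have the same meaning on any quantity that is linear in $f$. After the bit is observed at $S$, the posterior $p'$ and its mean $x'$ satisfy
\begin{equation}\label{eq:update}
\E p'=p,\qquad p'\le2p,\qquad x'-x=\omega\,b(S)\ \text{ for a scalar }\omega\text{ with }\tfrac12\le|\omega|\le1.
\end{equation}
Indeed, $p'(\theta)-p(\theta)=\pm p(\theta)e_\theta(S)/(3\Pr(Y))$, where $\Pr(Y)\in[\frac13,\frac23]$ is the probability of the observed bit.

It is convenient to enlarge the ground set to $V:=[d]\cup\{\top,\bot\}$, with $\theta_\top=1$ and $\theta_\bot=0$. An original set $A$ is identified with $A\cup\{\top\}$, and such sets are called \emph{playable}. On the other sets, define
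$$
f(A):=|A|,\qquad f(A\cup\{\bot\}):=d,\qquad f(A\cup\{\top,\bot\}):=d-|A|,\qquad A\subseteq[d].
$$
The extension is submodular. To see this, note that the increment of $i\in[d]$ is $1$ when neither new element is present, lies in $[-1,1]$ when one is present, and is $-1$ when both are. The inequality for the pair $\top,\bot$ reads $d\le d+f(A\cup\{\top\})$. Moreover, $f\ge0$, $f(\emptyset)=f(V)=0$, and $\tilde f$ vanishes on unplayable sets.

\smallskip
\noindent{\bf The potential.}
Let $\rho$ be the power of two in $[n^{-10},2n^{-10})$, and let $\mathcal S:=\{\rho,2\rho,\dots,1\}$. For $i,j\in V$, put
$$
p_{ij}:=\Pr(\theta_i=1,\theta_j=0),\qquad\Delta_{ij}:=p_{ij}+p_{ji},\qquad
k_s(i,j):=\frac{e^{-\Delta_{ij}/s}}{(1+p_{ij}/s)(1+p_{ji}/s)}.
$$
Let $K_s$ be the stochastic matrix obtained by normalizing the rows of $k_s$. Define
$$
\Psi(p):=\sum_\theta p(\theta)\log p(\theta)+\sum_{s\in\mathcal S}\sum_i\log\sum_jk_s(i,j)
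+\sum_{s\in\mathcal S}\frac1{|V|}\sum_{i,j}\sqrt{s^2+(x_i-x_j)^2}.
$$
Every summand is convex in $p$, because $\log k_s(i,j)$ is convex. Since $1\le\sum_jk_s(i,j)\le|V|$, we have $\max\Psi-\min\Psi\lessapprox d$. The \emph{gain} of a playable set is $\gamma(S):=\E\Psi(p')-\Psi(p)$, and we put $\gamma(S):=0$ for other sets. The expected gains sum to $\lessapprox d$ over all rounds.

\begin{lemma}\label{lem:gain}
Fix $S$, and abbreviate $b=b(S)$ and $\gamma=\gamma(S)$.
\begin{itemize}
\item[(a)] $\max_ib_i^2\le\E e_\theta(S)^2\lesssim\gamma$.
\item[(b)] $\sum_{i,j}K_s(i,j)(b_i-b_j)^2\lessapprox s^2\gamma$ for every $s\in\mathcal S$.
\item[(c)] Let $W,N\subseteq V$ be nonempty, and suppose $|x_i-x_j|\le\delta$ on $W\times N$, where $\delta\in[\rho,1]$. If $b^N$ is the average of $b$ over $N$, then
$$
|b_W-b^N\one|\lesssim\sqrt{\gamma\delta|V|/|N|}+\gamma|V|/|N|.
$$
\end{itemize}
\end{lemma}
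\begin{proof}
Each summand of $\Psi$ has nonnegative expected increment, so we may treat them separately. Part (a) follows from Cauchy--Schwarz and Pinsker's inequality, since the entropy term gains $I(\theta;Y)$.

For (b), Jensen's inequality bounds the increment of $\log\sum_jk_s(i,j)$ from below by the $K_s(i,\cdot)$-average of the increments of $\log k_s(i,j)$. By Taylor's formula and \eqref{eq:update}, the latter have expectation at least
$$
\frac{\E(p'_{ij}-p_{ij})^2+\E(p'_{ji}-p_{ji})^2}{2(s+2\Delta_{ij})^2}\gtrsim\frac{(b_i-b_j)^2}{(s+\Delta_{ij})^2},
$$
where we used $p_{ij}-p_{ji}=x_i-x_j$. This handles the pairs with $\Delta_{ij}\le L^2s$. The other pairs have $K_s(i,j)\le e^{-L^2}$, so by (a) they contribute $O(d^2e^{-L^2}\gamma)\lesssim s^2\gamma$.

For (c), choose $s\in\mathcal S\cap[\delta,2\delta]$. The function $\sqrt{s^2+y^2}$ is convex, with second derivative $\gtrsim1/s$ on $[-2s,2s]$. Its first-order Taylor remainder at $|y|\le s$, for an increment $r$, is thus $\gtrsim\Omega(r):=r^2/(s+|r|)$. By \eqref{eq:update} and convexity of $\Omega$,
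$$
\gamma\gtrsim\frac1{|V|}\sum_{i\in W,\,j\in N}\Omega(b_i-b_j)\ge\frac{|N|}{|V|}\sum_{i\in W}\Omega(b_i-b^N)\ge\frac{|N|}{|V|}\,\Omega(|b_W-b^N\one|).
$$
Inverting $\Omega$ gives the claim.
\end{proof}

\noindent{\bf Exploration by thresholds.}
Take disjoint sets $T,W\subseteq V$, and let $g$ be the Lov\'asz extension of the \emph{minor} $A\mapsto f(T\cup A)-f(T)$, $A\subseteq W$. For a nondegenerate centered Gaussian $G\in\R^W$, independent of $(\theta,f)$, put
\begin{equation}\label{eq:explore}
X:=x_W+G,\qquad F(y):=\E_G\,g(X+y),\qquad S_u:=T\cup\{X>u\}.
\end{equation}
Let $I$ be an interval of length at most $3$ that contains the coordinates of $x_W$ and, outside a rare event, those of $X$. The next lemma shows that only coordinates near the threshold $u$ matter in differentiating $F$.

\begin{lemma}\label{lem:local}
Write $G=AZ+G'$, where $Z$ is standard Gaussian and independent of $G'$, and the rows of $A$ have norm at most $r$. Let $\Pi_u$ project orthogonally onto the span of the rows $i$ with $|x_i+G'_i-u|\le Lr$. Then $\int\rank\Pi_u\,du\le2Lr|W|$. For fixed $f$ and $|\beta|\le n^{O(1)}$, we have, up to negligible errors,
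\begin{align*}
\ip{\nabla\tilde F(0)}{A\beta}&=\int_I\E_G\big[\tilde f(S_u)\ip{\Pi_uZ}\beta\big]\,du,\\
\ip{A\beta}{\nabla^2\tilde F(0)A\beta}&=\int_I\E_G\big[\tilde f(S_u)\big(\ip{\Pi_uZ}\beta^2-|\Pi_u\beta|^2\big)\big]\,du.
\end{align*}
Here $\E_G$ averages over both $Z$ and $G'$.
\end{lemma}
\begin{proof}
Each row is included for a set of $u$ of measure $2Lr$, which gives the rank bound. Differentiating the Gaussian density expresses the left-hand sides as expectations of $\tilde g(X)-\tilde g(x_W)$ against the weights $\ip Z\beta$ and $\ip Z\beta^2-|\beta|^2$. Apply \eqref{eq:layer}. Outside a rare event, the integrand vanishes off $I$. Its nonrandom part contributes nothing, since the weights are centered.

For fixed $u$, define $S'_u$ like $S_u$, but omit $(AZ)_i$ for the rows not included in $\Pi_u$. Then $S'_u=S_u$ outside a rare event, and $S'_u$ is a function of $(G',\Pi_uZ)$. Replace $S_u$ by $S'_u$, condition the weights on $(G',\Pi_uZ)$, and replace $S'_u$ by $S_u$ again.
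\end{proof}

For a distribution $\mu$ on playable sets, write $R(\mu):=\int\bar f\,d\mu-\E f(\Theta)$ and $\gamma(\mu):=\int\gamma\,d\mu$. We treat the two ranges of $n$ separately.

\smallskip
\noindent{\bf Case 1:} $d^2\le n\le d^3$.

Take $T=\{\top\}$, $W=[d]$ and $G=\sigma Z$, where $\sigma=(d^2/n)^{1/3}/L$. Let $\mu$ be the law of $S_u$ for $u$ uniform on $I=[-L\sigma,1+L\sigma]$. By \eqref{eq:layer}, $\int\bar f\,d\mu\le\bar f(T)+\bar F(0)+O(L\sigma)$.

The positive entries of $\nabla g$ sum to at most $1$, and all its entries sum to at least $-1$. Hence $\|\nabla g\|_1\le3$. Averaging the tangent-plane inequality at $X$ gives
$$
g(\theta_W)\ge F(0)+\ip{\nabla F(0)}{z_W}-O(L\sigma).
$$
Since $\E z=0$, we obtain $R(\mu)\le O(L\sigma)-\E\ip{\nabla\tilde F(0)}{z_W}$. Apply Lemma \ref{lem:local} with $\beta=z_W/\sigma$. Here $\Pi_u$ is a coordinate projection, so $|\Pi_u\beta|^2\le\sigma^{-2}\rank\Pi_u$. Cauchy--Schwarz and Lemma \ref{lem:gain}(a) give
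$$
R(\mu)\lessapprox\sigma+\sqrt{d\,\gamma(\mu)/\sigma}.
$$
Summing over rounds, the regret is $\lessapprox\sigma n+d\sqrt{n/\sigma}\lessapprox(dn)^{2/3}$.

\smallskip
\noindent{\bf Case 2:} $n>d^3$.

We will construct $\mu$ such that
\begin{equation}\label{eq:ratio}
R(\mu)\lessapprox d^{2/3}\sqrt{\gamma(\mu)}+d^{3/2}\gamma(\mu)+1/n.
\end{equation}
Summing \eqref{eq:ratio} over rounds gives regret $\lessapprox d^{7/6}\sqrt n+d^{5/2}\lesssim d^{7/6}\sqrt n$, as required. The construction has five steps.

\smallskip
\noindent\emph{Step 1: Blocks.}
Let $D:=|V|^{1/3}$ and
$$
\sigma(u):=\sup\big\{r\le1/D:\ r\cdot|\{i:|x_i-u|\le r\}|\le D\big\}.
$$
Then $D^{-2}\le\sigma(u)\le D^{-1}$. The function $\sigma$ is $1$-Lipschitz, since if $r$ is feasible at $u$, then $r-|u-u'|$ is feasible at $u'$ whenever it is positive.

Partition $[0,1]$ into consecutive intervals $J_1,\dots,J_M$ as follows. From the current left endpoint $u$, advance by $\sigma(u)/10$ if more than $\sigma(u)/5$ remains, and otherwise advance to $1$. Each length $\ell_k:=|J_k|$ lies in $[\sigma(u)/20,\sigma(u)/5]$, so $M\lesssim D^2$. Choose $\tau_k$ in the interior of $J_k$ to minimize $\bar f(\{x>\tau_k\})$. Set $\tau_0=0$, $\tau_{M+1}=1$, $\ell_0=\ell_1$ and $\ell_{M+1}=\ell_M$. For $0\le k\le M$, define
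$$
W_k:=\{i:\tau_k<x_i\le\tau_{k+1}\},\quad T_k:=\{x>\tau_{k+1}\},\quad
I_k:=[\tau_k-\ell_k,\tau_{k+1}+\ell_{k+1}],\quad\sigma_k:=\sigma(\tau_k),
$$
where $W_0$ also contains the elements with $x_i=0$. By the Lipschitz property, $\ell_k$, $\ell_{k+1}$ and $|I_k|$ are comparable to $\sigma_k$, and $\tau_{k+1}-\tau_k<\sigma_k$. In particular,
\begin{equation}\label{eq:size}
\sigma_k|W_k|\le D,\qquad\sigma_k^2|W_k|\le1.
\end{equation}

Let $g_k$ and $F_k$ be as in \eqref{eq:explore} for the pair $(T_k,W_k)$. The noise, chosen in Step 2, has coordinate standard deviations $O(\sigma_k/L^3)$. Let $\mu_k$ be the measure $\int_{I_k}\Pr(S_u\in\cdot)\,du$. We take $\mu$ to be the normalized restriction of $\sum_k\mu_k$ to playable sets.

Unplayable sets arise only when $k=0$ and $u<X_\bot$, or when $k=M$ and $u\ge X_\top$. Since $\E X_\bot=0$ and $\E X_\top=1$, the playable mass is $1+2\sum_{k=1}^M\ell_k=3$, up to a negligible error. Next, $\sum_k\bar g_k(x_{W_k})=\int_0^1\bar f(\{x>u\})\,du$, because the blocks respect the order of $x$. Using \eqref{eq:layer} and $f(\emptyset)=f(V)=0$, we get, up to a negligible error,
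$$
\sum_k\int\bar f\,d\mu_k=\int_0^1\bar f(\{x>u\})\,du+2\sum_{k=1}^M\ell_k\bar f(\{x>\tau_k\})+\sum_k\big(\bar F_k(0)-\bar g_k(x_{W_k})\big)\le3\sum_k\bar F_k(0).
$$
The inequality uses the choice of $\tau_k$ and Jensen's inequality $\bar g_k(x_{W_k})\le\bar F_k(0)$.

On the other hand, adding $\Theta$ one block at a time and using submodularity gives $f(\Theta)\ge\sum_kg_k(\theta_{W_k})$. As $f\ge0$, we conclude that
$$
R(\mu)\le\sum_k\big(\bar F_k(0)-\E g_k(\theta_{W_k})\big)+O(1/n).
$$
Put $\Gamma_k:=\int\gamma\,d\mu_k$, so that $\sum_k\Gamma_k\lesssim\gamma(\mu)$. We have $\sum_k(D|W_k|+D^2)\lesssim d^{4/3}$. By Cauchy--Schwarz, \eqref{eq:ratio} will follow once we show, for each nonempty block,
\begin{equation}\label{eq:block}
\bar F_k(0)-\E g_k(\theta_{W_k})\lessapprox\sqrt{\Gamma_k(D|W_k|+D^2)}+d^{3/2}\Gamma_k+n^{-3}.
\end{equation}
From now on we fix a block and drop the index $k$. Put $w:=|W|$, $\sigma':=\sigma/L^3$ and $\sigma'':=\sigma/L^5$.

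\smallskip
\noindent\emph{Step 2: The noise.}
We use the following form of outlier removal; compare \cite{dv}.

\begin{lemma}\label{lem:outlier}
There are $O(L)$ disjoint events $E_j$, determined by $\theta$, with probabilities $q_j\ge\rho/2$ and $\sum_jq_j\ge1-\rho$, such that $C_j:=\E[z_Wz_W^{\mathsf T}\mid E_j]$ satisfies
$$
z_W^{\mathsf T}(C_j+\rho^2\mathrm{Id})^{-1}z_W\lesssim wL\qquad\text{on }E_j.
$$
\end{lemma}
\begin{proof}
Start with the full support $E$, and let $C_E=\rho^2\mathrm{Id}+\sum_{\theta\in E}p(\theta)z_Wz_W^{\mathsf T}$. While some $\theta\in E$ has $z_W^{\mathsf T}C_E^{-1}z_W>\kappa:=2w\log(1+w/\rho^2)$, delete it. Each deletion multiplies $\det C_E$ by at most $e^{-\kappa p(\theta)}$. The determinant stays between $\rho^{2w}$ and $(\rho^2+w)^w$, so at most half the mass is deleted. The remaining event $E_1$ has the required property, because $C_{E_1}\preceq C_1+\rho^2\mathrm{Id}$. Repeat with the law conditioned on the deleted part, until its mass is at most $\rho$.
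\end{proof}

Choose $s_*\in\mathcal S\cap(D\sigma/2,D\sigma]$, and let $K_{\rho/2}$ be the identity matrix. For $s\in\mathcal S$ with $s\le s_*$, for $i\in W$, and for $(j,l)\in V^2$, define
$$
\pi_i^s(j,l):=K_s(i,j)K_{s/2}(i,l),\qquad\pi^s:=\sum_{i\in W}\pi_i^s,\qquad
B_s\big(i,(j,l)\big):=\frac{\pi_i^s(j,l)}{\sqrt{\pi^s(j,l)}}.
$$
Columns with $\pi^s=0$ are omitted. The rows of $B_s$ have norm at most $1$, and those of $B_\rho$ are orthonormal.

Replacing $i$ by $i'$ changes each of $p_{ij}$ and $p_{ji}$ by at most $\Delta_{ii'}$. Hence, for $s>\rho$, we have $|\log\pi_i^s-\log\pi_{i'}^s|\le24\Delta_{ii'}/s$. It follows that $|\pi_i^s-\pi_{i'}^s|\le(24\Delta_{ii'}/s)\max\{\pi_i^s,\pi_{i'}^s\}$. Since this maximum is at most $\pi^s$,
\begin{equation}\label{eq:lip}
|B_s(i,\cdot)-B_s(i',\cdot)|\lesssim\Delta_{ii'}/s.
\end{equation}

With independent standard Gaussians $Z_j$, $Z^s$ and $Z^0$ of the appropriate dimensions, set
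\begin{equation}\label{eq:noise}
G:=\sum_jA_jZ_j+\sum_{s\le s_*}\sigma''sB_sZ^s+\sigma''Z^0\one,\qquad A_j:=\sigma'q_j(C_j+\rho^2\mathrm{Id})^{1/2}.
\end{equation}
Each coordinate has standard deviation $O(\sigma')$, as promised.

\smallskip
\noindent\emph{Step 3: Paying for the noise.}
Let $H:=\nabla^2F(0)$. The properties of the Lov\'asz extension give $H\one=0$ and $H_{ii'}\le0$ for $i\ne i'$. Thus $H$ is a graph Laplacian:
\begin{equation}\label{eq:laplace}
y^{\mathsf T}Hy=\sum_{i<i'}|H_{ii'}|(y_i-y_{i'})^2.
\end{equation}
The entries of $\nabla g$ are $O(d)$, so Gaussian integration by parts in $Z^\rho$ gives $\tr H\lesssim d^2/(\sigma''\rho)$. In particular, $(\sigma'\rho)^2\tr H$ is negligible.

Fix $i,i'\in W$ and let $Y=z_i-z_{i'}$. Since $|x_i-x_{i'}|\le\min\{\Delta_{ii'},\frac12\}$, we have $\E Y^2\ge\Delta_{ii'}/2$. Also $\E[Y^2;E_j]\le4q_j$. Therefore
$$
\sum_jq_j\E[Y^2;E_j]\ge\frac14\sum_j\big(\E[Y^2;E_j]\big)^2\gtrsim\frac1L\big(\Delta_{ii'}/2-4\rho\big)_+^2.
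$$
By \eqref{eq:lip}, the last two terms of \eqref{eq:noise} contribute $O\big((\sigma'')^2(L\Delta_{ii'}^2+\rho^2)\big)$ to the variance of $G_i-G_{i'}$. For large $L$, it follows that
$$
\E(G_i-G_{i'})^2\le2(\sigma')^2\sum_jq_j\E[Y^2;E_j]+O\big((\sigma'\rho)^2\big).
$$
Define $\lambda(\theta):=4(\sigma')^2q_j$ on $E_j$, and $\lambda(\theta):=0$ elsewhere. By \eqref{eq:laplace}, up to a negligible error,
\begin{equation}\label{eq:pay}
2\tr\big(\bar H\Cov(G)\big)\le\E\big[\lambda\,z_W^{\mathsf T}\bar Hz_W\big].
\end{equation}

Now fix $(\theta,f)$. On $E_j$, put $\beta:=A_j^{-1}z_W$ and $\varphi:=\lambda\ip\beta{Z_j}$; elsewhere put $\varphi:=0$. Lemma \ref{lem:outlier} and \eqref{eq:size} give
\begin{equation}\label{eq:tilt}
\lambda^2|\beta|^2\lesssim(\sigma')^2wL\le L^{-5},
\end{equation}
so $|\varphi|\le1$ outside a rare event. Let $\Xi:=g(x_W)-g(X)+\ip{\nabla g(X)}G$, which is nonnegative by convexity. The tangent-plane inequality at $X$ reads
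$$
g(\theta_W)\ge g(x_W)-\Xi+\ip{\nabla g(X)}{z_W}.
$$
Multiply by $1+\varphi$ and average over the noise. Integration by parts gives
$$
\E_G\,\Xi=g(x_W)-F(0)+\tr(H\Cov(G)),\qquad
\E_G\big[\varphi\ip{\nabla g(X)}{z_W}\big]=\lambda z_W^{\mathsf T}Hz_W.
$$
Using $(1+\varphi)\Xi\le2\Xi$ and $F(0)\ge g(x_W)$, we find, up to a negligible error,
$$
g(\theta_W)\ge F(0)-2\tr(H\Cov(G))+\ip{\nabla F(0)}{z_W}+\lambda z_W^{\mathsf T}Hz_W.
$$
Averaging over $(\theta,f)$, and using $\E z=0$ together with \eqref{eq:pay}, leaves
\begin{equation}\label{eq:two}
\bar F(0)-\E g(\theta_W)\le\big|\E[\lambda z_W^{\mathsf T}\tilde Hz_W]\big|+\big|\E\ip{\nabla\tilde F(0)}{z_W}\big|+O(n^{-3}).
\end{equation}

\smallskip
\noindent\emph{Step 4: The quadratic term.}
On $E_j$, apply Lemma \ref{lem:local} with $A=A_j$, whose rows have norm at most $2\sigma'q_j$. Given $\theta$ and $\Pi_u$, the second-order weight has second moment $2|\Pi_u\beta|^4\le2|\beta|^2|\Pi_u\beta|^2$. Moreover, $\E[\beta\beta^{\mathsf T};E_j]\preceq(\sigma')^{-2}q_j^{-1}\mathrm{Id}$, and $\Pi_u$ is independent of $\theta$. By \eqref{eq:tilt} and \eqref{eq:size},
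$$
\int_I\E\big[\lambda^2|\Pi_u\beta|^4;E_j\big]\,du\lesssim(\sigma')^2wL\cdot\frac{L\sigma'q_jw}{(\sigma')^2q_j}\le\sigma w^2\le Dw.
$$
Conditioning on $\theta$ and the noise replaces $\tilde f(S_u)$ by $e_\theta(S_u)$. Cauchy--Schwarz, Lemma \ref{lem:gain}(a) and a sum over $j$ then bound the first term of \eqref{eq:two} by $\lessapprox\sqrt{\Gamma Dw}$.

\smallskip
\noindent\emph{Step 5: The linear term.}
If $\sigma<1/D$, let $N:=\{i:|x_i-\tau|\le\sigma\}$ and $\delta:=2\sigma$. Maximality in the definition of $\sigma$ gives $|N|\ge D/\sigma$. If $\sigma=1/D$, let $N:=V$ and $\delta:=1$. In either case, Lemma \ref{lem:gain}(c) yields, for every $S$,
\begin{equation}\label{eq:top}
|b_W-b^N\one|\lesssim s_*\sqrt\gamma+D^2\sigma\gamma.
\end{equation}

For $y\in\R^V$, define the vectors
$$
\beta_s(y)_{jl}:=\sqrt{\pi^s(j,l)}\,(y_l-y_j),\qquad
\beta_*(y)_{jl}:=\sqrt{\pi^{s_*}(j,l)}\,(y_j-y^N).
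$$
Then $B_s\beta_s(y)=(K_{s/2}y-K_sy)_W$ and $B_{s_*}\beta_*(y)=(K_{s_*}y)_W-y^N\one$. Telescoping gives
\begin{equation}\label{eq:telescope}
z_W=\sum_{s\le s_*}B_s\beta_s(z)+B_{s_*}\beta_*(z)+z^N\one.
\end{equation}
Bound each difference in $\beta_s$ and $\beta_*$ by passing through $b_i$, where $i\in W$ is the summation index in $\pi^s$. Lemma \ref{lem:gain}(b) and \eqref{eq:top} then give
\begin{equation}\label{eq:coeff}
|\beta_s(b)|\lessapprox s\sqrt\gamma,\qquad|\beta_*(b)|\lessapprox s_*\sqrt\gamma+D^2\sigma\gamma.
\end{equation}

Apply Lemma \ref{lem:local} to each term of \eqref{eq:telescope}, using the corresponding component of \eqref{eq:noise}. The coefficients are linear in $z$, so averaging over $(\theta,f)$ turns $\tilde f(S_u)\beta_s(z)$ into $\beta_s(b(S_u))$. The term at scale $s$ is thus bounded by
$$
\frac1{\sigma''s}\int_I\E\big[|\beta_s(b(S_u))|\,|\Pi_uZ^s|\big]\,du
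\lessapprox\frac{\sqrt{\Gamma\cdot\sigma sw}}\sigma\le\sqrt{\Gamma Dw},
$$
where we used $s\le D\sigma$.

The term $\beta_*$ contributes the same amount, plus the effect of $D^2\sigma\gamma$ in \eqref{eq:coeff}. Outside a rare event, $|\Pi_uZ^{s_*}|\le\sqrt w+L$. Since $\sigma\ge D^{-2}$, that effect is
$$
\lessapprox\frac{D^2\sigma\sqrt w}{\sigma s_*}\,\Gamma\lesssim\frac{D\sqrt w}{\sigma}\,\Gamma\lesssim d^{3/2}\Gamma.
$$
Finally, by Lemma \ref{lem:gain}(a), the term $z^N\one$ contributes $\lessapprox\sqrt{\Gamma|I|}/\sigma\lesssim D\sqrt\Gamma$.

Substituting Steps 4 and 5 into \eqref{eq:two} proves \eqref{eq:block}, and with it Theorem \ref{thm:upper}. The argument used only the conditional mean of the bit $Y_t$, so it also covers noisy feedback.

\subsection{Remarks}\label{sec:remarks}

The two proofs arrive at the same block size. If the posterior marginals are spread over $[0,1]$, then $w$ consecutive elements occupy a range of about $w/d$. A subset of $w$ elements remains concealed only while the learner's bias toward it is below about $1/\sqrt w$. These quantities meet at $w=d^{2/3}$, where \eqref{eq:goal} equals $d^{7/6}\sqrt n$. An adversary can use larger blocks while the marginals are clustered, and the last term of $\Psi$ limits how long this can continue.

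The adversary in Theorem \ref{thm:lower} needs to see past actions in order to compute $m_t$, although it needs no knowledge of the learner's policy. Our lower bound therefore does not cover oblivious adversaries or a fixed function observed in noise. For those problems, Theorem \ref{thm:upper} and \cite{ito} confine the exponent of $d$ to $[1,7/6]$, and we do not determine its value. Also, the learner in Theorem \ref{thm:upper} is obtained by duality, and we make no claim about its running time.

\end{document}
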